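\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The hard congestion limit]{The hard congestion limit for the Euler equations in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible Euler equations with a pressure that becomes infinitely stiff at a maximal density, in any dimension $d\ge2$ and for large data of bounded energy. We show that the pressure stays bounded in $L^1$ and that subsequences of solutions converge, globally in time, to dissipative solutions of the constrained pressureless Euler system. The limit pressure $\pi$ and the Reynolds defect $R$ obey $\pi^d\le\rho\det(\pi\Id+R)$, also at impacts, where $\pi$ is a singular measure. For $R=0$ this is the expected relation $(1-\rho)\pi=0$. Examples show that the inequality is sharp and that the expected relation can fail. We also prove weak-strong uniqueness for flows with both free and congested regions.
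\end{abstract}

\maketitle

\section{Introduction}

A fluid is called \emph{congested} where its density has reached a prescribed maximal value, which we normalize to $1$. Crowds, dense suspensions and liquid--gas mixtures are modeled in this way (see \cite{Perrin} for a survey).

If there is no viscosity, and no pressure below the threshold, the motion is governed by the constrained Euler system of \cite{BBCR},
\begin{equation}\label{e:hard}
\left\{\begin{array}{l}
\rho_t+\dv m=0,\\[1mm]
m_t+\dv\dfrac{m\otimes m}{\rho}+\nabla\pi=\rho f,\\[2mm]
0\le\rho\le1,\quad \pi\ge0,\quad (1-\rho)\pi=0 .
\end{array}\right.
\end{equation}
Here $\rho$ is the density, $m=\rho u$ is the momentum, $f$ is a given force, and the unknown pressure $\pi$ is the multiplier of the constraint $\rho\le 1$. The last condition in \eqref{e:hard} is the \emph{exclusion relation}. This \emph{hard} model is usually replaced by the \emph{soft} one
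\begin{equation}\label{e:soft}
\rho_t+\dv m=0,\qquad m_t+\dv\frac{m\otimes m}{\rho}+\nabla p_\e(\rho)=\rho f,
\end{equation}
the two standard pressure laws being
\begin{equation}\label{e:laws}
p_\e(\rho)=\e\Big(\frac{\rho}{1-\rho}\Big)^{\gamma}\quad(\gamma>1),\qquad\qquad p_\e(\rho)=\rho^{1/\e}.
\end{equation}
Formally, \eqref{e:soft} tends to \eqref{e:hard} as $\e\to0$, and numerical methods are built on this limit \cite{DHN}. Bianchini and Perrin \cite{BP} describe its justification as a largely open question. For weak solutions they single out the lack of estimates on $p_\e(\rho_\e)$ as the main obstacle.

Weak solutions of \eqref{e:hard} on the line were constructed from sticky blocks by Berthelin \cite{Be02}. We refer to \cite{Be17} for a multidimensional extension of that method and to \cite{Perrin26} for a derivation from particles. These works do not involve \eqref{e:soft}. The limit $\e\to0$ was justified in one dimension, for models with an additional background pressure, in \cite{BP} for well-prepared smooth solutions and in \cite{ABP} for a class of $BV$ solutions.

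More is known for viscous fluids. Lions and Masmoudi \cite{LM} and Perrin and Zatorska \cite{PZ} pass to the limit in the multidimensional Navier--Stokes equations for large data. Their proofs depend on a bound for $\nabla u$ in $L^2$, which has no counterpart for \eqref{e:soft}. We know of no published result that identifies the inviscid limit for general data in several dimensions.

There are two difficulties. The energy does not control the pressure. Moreover, $\rho_\e$ and $p_\e(\rho_\e)$ converge only weakly, and when congested regions collide the limit pressure is a singular measure, so even the meaning of $(1-\rho)\pi$ is in question.

This paper makes three contributions. The first is the limit theorem itself, Theorem \ref{t:main}. For data of bounded energy and mean density less than $1$, the pressure is bounded in $L^1$. Every limit solves the equations in \eqref{e:hard} with an additional Reynolds stress $R\ge0$, and satisfies
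\begin{equation}\label{e:formal}
\pi^d\le\rho\det(\pi\Id+R)
\end{equation}
in a sense that covers singular measures. Hence the limit solves \eqref{e:hard} whenever the kinetic energy converges, with no compactness assumed for the density or the pressure. The second is that \eqref{e:formal} is sharp: equality is attained at every density in $(0,1)$, and the exclusion relation can fail in the limit. The third is a weak-strong uniqueness theorem, Theorem \ref{t:ws}, for flows which may contain both congested regions and free regions under compression.

The pressure bound is a virial argument. As with the tension of an inextensible string in \cite{SV}, a multiplier of known sign is estimated by testing the momentum equation with a displacement. Here the displacement comes from optimal transport, and its divergence is bounded below as in McCann's displacement convexity \cite{McCann}. Inequality \eqref{e:formal} rests on Serre's Monge--Amp\`ere method for positive tensors \cite{Serre}. Our treatment of the absolutely continuous part of $\pi$ is a variant of the semicontinuity arguments of \cite{DST,DT}. The singular part requires a different blow-up, with a time scale adapted to the strength of the impact. For uniqueness we combine the virial argument with the relative energy method (cf. \cite{BDS}, and \cite{GRSW} for pressureless gases without a constraint).

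In Sections 2.1 and 2.2 we fix the notation and the pressure laws, and explain \eqref{e:formal} formally. In Section 2.3 we differentiate the Wasserstein distance twice. In Section 3 we define the solutions of the soft and hard problems. In Section 4 we construct approximate solutions and bound their energy and pressure. In Section 5.1 we prove the main theorem, in Section 5.2 we prove weak-strong uniqueness, and Section 5.3 contains the examples.

\section{Preliminaries}

\subsection{Notation}

We work on $\T^d=\R^d/\mathbb Z^d$, $d\ge2$, and put $\Omega=[0,T]\times\T^d$, where $T>0$ is arbitrary. The force $f$ is continuous on $\Omega$ and Lipschitz in $x$, uniformly in $t$. Integrals with no indicated domain are over $\T^d$. We identify integrable functions with measures, and $C$ denotes various constants.

We fix an even mollifier $\eta\ge0$ supported in the unit ball of $\R^d$. A subscript $\delta$ means convolution with $\delta^{-d}\eta(\cdot/\delta)$ in the variable $x$ only. For a positive semidefinite $d\times d$ matrix $S$ we write
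\[\D(S)=(\det S)^{1/d}\le \tfrac1d\tr S.\]
The function $\D$ is concave and $1$-homogeneous, hence superadditive and monotone. It acts on positive semidefinite measures by $\D(S)=\D(dS/d|S|)\,|S|$.

The quadratic Wasserstein distance between densities of equal mass on $\T^d$ is denoted by $W$. By \cite{CE,McCann}, the optimal map from a positive density $\rho$ to a density $r$ lifts to the gradient $\Phi$ of a convex function on $\R^d$. The map $\Phi(x)-x$ is periodic and bounded by $\sqrt d$. The pointwise derivative $\nabla\Phi$ exists a.e., is dominated by the distributional one, and satisfies $\det\nabla\Phi=\rho/r\circ\Phi$. Consequently,
\begin{equation}\label{e:amgm}
\nabla\Phi\ge0,\qquad \tr\nabla\Phi\ge d\,(\rho/r\circ\Phi)^{1/d}\quad\text{a.e.}
\end{equation}

\subsection{The pressure laws and a formal argument}

Let $p_\e\ge0$ be continuous on $[0,1)$ or on $[0,\infty)$, with a finite potential $H_\e(\rho)=\rho\int_0^\rho p_\e(s)s^{-2}\,ds$. We assume only that
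\begin{gather}
p_\e\to0\quad\text{locally uniformly on }[0,1),\label{e:p1}\\
H_\e(\rho)\ge c_\e(\rho-1)_+^2,\quad\text{where } c_\e\to\infty.\label{e:p2}
\end{gather}
Both laws in \eqref{e:laws} qualify.

For $f=0$, system \eqref{e:soft} says that the positive semidefinite tensor
\[\begin{pmatrix}\rho&m^\top\\ m&\frac{m\otimes m}\rho+p\,\Id\end{pmatrix}\]
is divergence-free in $(t,x)$. Its determinant is $\rho p^d$. For periodic tensors of this kind, Serre \cite{Serre} proved that the mean of $\det^{1/d}$ is at most $\det^{1/d}$ of the mean. By \eqref{e:p1}, a pressure of order one occurs only where $\rho$ is close to $1$, so the first quantity should tend to $\pi$. The second is $\rho^{1/d}\D(\pi\Id+R)$. This suggests \eqref{e:formal}.

\subsection{The second derivative of the Wasserstein distance}\label{s:W}

A \emph{reference flow} is a pair $(r,U)$ with $U\in C^1(\Omega;\R^d)$, $r\in C(\Omega)$, $r\ge0$ and $r_t+\dv(rU)=0$. Its acceleration is $F=U_t+U\cdot\nabla U$.

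\begin{lem}\label{l:W}
Let $\rho>0$, $u$, $b$ and a positive semidefinite $\Sigma$ be smooth, with
\[\rho_t+\dv(\rho u)=0,\qquad(\rho u)_t+\dv(\rho u\otimes u+\Sigma)=b.\]
Let $(r,U)$ be a reference flow of the same mass, and let $\Phi$ be the optimal map from $\rho(t)$ to $r(t)$. Then $Y(t)=\frac12W^2(\rho(t),r(t))$ is locally semiconcave, and for a.e. $t$
\begin{align*}
Y'&=\int(x-\Phi)\cdot(u-U\circ\Phi)\,\rho,\\
Y''&\le\int\rho\,|u-U\circ\Phi|^2+(x-\Phi)\cdot(b-\rho F\circ\Phi)+\Sigma:(\Id-\nabla\Phi).
\end{align*}
\end{lem}

\begin{proof}
Fix $t_0$ and the corresponding $\Phi$. Let $X_t$ and $Z_t$ be the flows of $u$ and $U$ on $\R^d$ starting at time $t_0$. The $C^2$ function
\[\overline Y(t)=\frac12\int|X_t(x)-Z_t(\Phi(x))|^2\rho(t_0,x)\,dx\]
touches $Y$ from above at $t_0$. Its first derivative at $t_0$ is the stated one, and
\[\overline Y''(t_0)=\int\rho\,|u-U\circ\Phi|^2+(x-\Phi)\cdot(b-\dv\Sigma-\rho F\circ\Phi).\]
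Since $\Sigma\ge0$, integration by parts gives $-\int(x-\Phi)\cdot\dv\Sigma\le\int\Sigma:(\Id-\nabla\Phi)$. Thus $\overline Y''(t_0)$ is bounded above locally uniformly in $t_0$, so $Y$ is locally semiconcave. The formulas hold wherever $Y$ is twice differentiable.
\end{proof}

By semiconcavity, any integrable upper bound for $Y''$ that holds a.e. also holds in the sense of distributions.

\section{Setting with a Reynolds defect}

\subsection{Relaxed flows}\label{s:rel}

A \emph{relaxed flow} with data $(\rho^0,m^0)$ is a quadruple $(\rho,m,R,\pi)$ with the following properties.
\begin{itemize}
\item The density $\rho\ge0$ is weakly continuous from $[0,T]$ to $L^2(\T^d)$, and $\rho(0)=\rho^0$.
\item The momentum $m\in L^\infty(0,T;L^{4/3})$ vanishes where $\rho$ does, and $|m|^2/\rho\in L^\infty(0,T;L^1)$.
\item $R=R(t)\,dt$, where the $R(t)$ are positive semidefinite measures on $\T^d$ of bounded mass, and $\pi\ge0$ is a finite measure on $\Omega$.
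\item We have $\rho_t+\dv m=0$, and with $M=m\otimes m/\rho+R$,
\begin{equation}\label{e:mom}
\int_\Omega m\cdot\varphi_t+M:\nabla\varphi+\pi\dv\varphi+\rho f\cdot\varphi=-\int m^0\cdot\varphi(0)
\end{equation}
for all $\varphi\in C^1(\Omega;\R^d)$ with $\varphi(T)=0$.
\end{itemize}
The mass $\bar\rho=\int\rho(t)$ is constant, and we take it to be positive.

Lemma \ref{l:W} can be applied to a relaxed flow after smoothing. Convolve $\rho$, $m$, $M$, $\pi$ and $\rho f$ in $x$ at scale $\delta$ and in $t$ at scale $\kappa$, multiply them by $1-\kappa$, and add $\kappa\bar\rho$ to the density. We mark the results, which are defined for $\kappa<t<T-\kappa$, by a tilde. Then $\tilde\rho>0$ has mass $\bar\rho$, and $\tilde M\ge\tilde m\otimes\tilde m/\tilde\rho$ by Jensen's inequality.

Given a reference flow of mass $\bar\rho$, put $Y=\frac12W^2(\rho,r)$ and
\[K(t)=\int\tr M-2m\cdot U+\rho|U|^2=\int\rho|u-U|^2+\tr R,\]
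and define $\tilde Y$, $\tilde K$ likewise. We use Lemma \ref{l:W} with $\Sigma=\tilde M-\tilde m\otimes\tilde m/\tilde\rho+\tilde\pi\Id$. Together with \eqref{e:amgm} and the Lipschitz continuity of $U$, it gives
\begin{align}
|\tilde Y'|&\le(2\tilde Y\tilde K)^{1/2}+C\tilde Y,\label{e:v1}\\
\tilde Y''&\le2\tilde K+C\tilde Y+\int(x-\Phi)\cdot\big(\widetilde{\rho f}-\tilde\rho F\circ\Phi\big)
+d\int\tilde\pi\Big(1-\Big(\frac{\tilde\rho}{r\circ\Phi}\Big)^{1/d}\Big).\label{e:v2}
\end{align}
As $\kappa\to0$ we have $\tilde\rho\to\rho_\delta$ locally uniformly. If then $\delta\to0$, we have $\tilde Y\to Y$ locally uniformly and $\tilde K\to K$ in $L^1_{loc}(0,T)$.

\subsection{Solutions of the soft and hard problems}

\begin{defn}
An \emph{$\e$-solution} with data $(\rho^0,m^0,E)$ is a relaxed flow such that $\pi=p_\e(\rho)\in L^1(\Omega)$ and, for a.e. $t$,
\begin{equation}\label{e:en}
\int\tfrac12\tr M(t)+H_\e(\rho(t))\le E+\int_0^t\!\!\int m\cdot f.
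\end{equation}
\end{defn}

For $R=0$ these are the usual finite energy weak solutions of \eqref{e:soft}. We allow $R\ne0$ because it costs nothing in the proofs and makes existence easy.

\begin{defn}\label{d:diss}
A \emph{dissipative solution} of \eqref{e:hard} with data $(\rho^0,m^0,E)$ is a relaxed flow such that $\rho\le1$, inequality \eqref{e:en} holds without the term $H_\e$, and the measures
\[\X_\delta=\Big(\pi_\delta-\rho_\delta^{1/d}\,\D(\pi_\delta\Id+R_\delta)\Big)_+\]
satisfy
\begin{equation}\label{e:excl}
\lim_{\delta\to0}\X_\delta(\Omega)=0.
\end{equation}
\end{defn}

\begin{rem}
The function $\rho_\delta$ is continuous on $\Omega$, so $\X_\delta$ is well defined. If $\pi$ and $R$ are integrable functions, \eqref{e:excl} means that \eqref{e:formal} holds a.e.
\end{rem}

\begin{rem}\label{r:R0}
If $R=0$, then $\X_\delta=(1-\rho_\delta^{1/d})\pi_\delta$. Since $\eta$ is even, \eqref{e:excl} is then equivalent to $(\rho_\delta)_\delta\to1$ in $L^1(\pi)$. This is the exclusion relation for a pressure that is a measure. Thus a dissipative solution with $R=0$ is a weak solution of \eqref{e:hard}.
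\end{rem}

\section{Solvability and uniform bounds for the soft problem}

\subsection{Existence}

\begin{prop}\label{p:ex}
Let $p_\e(\rho)=\rho^{\gamma}$ with $\gamma=1/\e>d$. Assume that $0\le\rho^0\le1$, $\rho^0\not\equiv0$ and $E=\frac12\int|m^0|^2/\rho^0<\infty$. Then there is an $\e$-solution with data $(\rho^0,m^0,E+C\e)$, where $C$ depends only on $d$.
\end{prop}

\begin{proof}
Write $\mathcal E(t)=\int\frac{|m|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}$. For any data of finite energy, the periodic compressible Navier--Stokes equations have a global weak solution satisfying the energy inequality \cite[Theorem 7.2]{Lions}. Let the viscosity tend to zero, as in \cite{BFH}. We get a weakly continuous pair $(\rho,m)$ and defect measures $R'\ge0$, $\zeta\ge0$ of the convective term and of the pressure. They form a relaxed flow with $R=R'+\zeta\Id$ and $\pi=\rho^\gamma$, and for a.e. $t$
\[\int\frac12\tr R'(t)+\frac{\zeta(t)}{\gamma-1}\le L(t):=\mathcal E(0)+\int_0^t\!\!\int m\cdot f-\mathcal E(t).\]

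The function $L$ is upper semicontinuous and $L(0)=0$. If $L$ ever reaches $\e^2$, there is thus a first time $t_1>0$ with $L(t_1)\ge\e^2$. At that time we restart the construction from $(\rho,m)(t_1)$, a known way of discarding the defect (cf. \cite{BFH}), and we repeat this procedure. Each restart lowers the available energy by $\e^2$, while the total work of $f$ is bounded by Gr\"onwall's lemma. Hence there are finitely many restarts. The concatenated flow satisfies $\frac12\int\tr R\le d\gamma\e^2=d\e$ and $\mathcal E(t)\le\mathcal E(0)+\int_0^t\int m\cdot f$. Since $\mathcal E(0)\le E+2\e$, this gives \eqref{e:en}.
\end{proof}

\subsection{Bounds from the energy}

From now on $p_\e$ is any family satisfying \eqref{e:p1} and \eqref{e:p2}. We consider $\e$-solutions whose data obey
\begin{equation}\label{e:data}
\rho^0_\e\wto\rho^0\text{ in }L^2,\quad m_\e^0\wto m^0\text{ in }L^{4/3},\quad E_\e\to E,\quad 0<\int\rho^0<1,
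\end{equation}
and we abbreviate $\pi_\e=p_\e(\rho_\e)$. Since $\int|m_\e|\le C+\int\tr M_\e$, Gr\"onwall's lemma applied to \eqref{e:en} and assumption \eqref{e:p2} yield
\begin{equation}\label{e:bounds}
\int\tr M_\e(t)\le C,\qquad\int(\rho_\e(t)-1)_+^2\le C/c_\e .
\end{equation}
The first bound holds for a.e. $t$, and the second for all $t$ by weak continuity. By H\"older's inequality, $m_\e$ is bounded in $L^\infty(0,T;L^{4/3})$.

\subsection{The bound for the pressure}

\begin{prop}\label{p:press}
For small $\e$ the pressures $\pi_\e$ are bounded in $L^1(\Omega)$, and
\begin{equation}\label{e:sat}
\pi_\e\big(1-\min(\rho_\e,1)^{1/d}\big)\to0\quad\text{in }L^1(\Omega).
\end{equation}
\end{prop}

\begin{proof}
Take the reference flow $r=\bar\rho_\e$, $U=0$. By \eqref{e:v1}, \eqref{e:v2} and \eqref{e:bounds},
\[|\tilde Y'|\le C,\qquad d\int\tilde\pi\big((\tilde\rho/\bar\rho_\e)^{1/d}-1\big)\le C-\tilde Y''.\]
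We integrate in time and remove the smoothing. Since $\pi_\e\in L^1$, Fatou's lemma gives
\[\int_\Omega\pi_\e\big((\rho_\e/\bar\rho_\e)^{1/d}-1\big)\le C.\]
Fix $s$ with $\int\rho^0<s<1$. On $\{\rho_\e\le s\}$ the pressure tends to zero uniformly by \eqref{e:p1}. On the complement the factor multiplying $\pi_\e$ is bounded below by a positive constant. This proves the $L^1$ bound. The same splitting shows that the upper limit of the norm in \eqref{e:sat} is at most $C(1-s^{1/d})$, and we let $s\to1$.
\end{proof}

\section{Passage to the limit}

\subsection{The main theorem}

\begin{thm}\label{t:main}
Assume \eqref{e:p1} and \eqref{e:p2}, and consider $\e$-solutions whose data satisfy \eqref{e:data}. Then, along a subsequence, $\rho_\e(t)\wto\rho(t)$ in $L^2$ uniformly in $t$, and
\[m_\e\wto m,\qquad M_\e\wto\frac{m\otimes m}\rho+R,\qquad p_\e(\rho_\e)\wto\pi\]
as measures on $\Omega$, where $(\rho,m,R,\pi)$ is a dissipative solution of \eqref{e:hard} with data $(\rho^0,m^0,E)$. If moreover $\int_\Omega\tr M_\e\to\int_\Omega|m|^2/\rho$, then $(\rho,m,\pi)$ is a weak solution of \eqref{e:hard}.
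\end{thm}

With Proposition \ref{p:ex}, it follows that a dissipative solution with $E=\frac12\int|m^0|^2/\rho^0$ exists whenever this number is finite, $0\le\rho^0\le1$ and $0<\int\rho^0<1$.

\begin{proof}
The convergences follow from \eqref{e:bounds}, Proposition \ref{p:press} and the continuity equation, and \eqref{e:bounds} gives $\rho\le1$. By convexity the limit $M$ of $M_\e$ dominates $m\otimes m/\rho$, which defines $R$. The equations, and the energy inequality without $H_\e$, are linear in $(\rho,m,M,\pi)$, so they pass to the limit. The last assertion of the theorem follows from Remark \ref{r:R0}. It remains to prove \eqref{e:excl}, for which we need a lemma.

\begin{lem}\label{l:blow}
Let $\mathcal O\subset\R\times\R^d$ be a product of bounded open intervals. Let $\rho_k\ge0$ be bounded in $L^2(\mathcal O)$, let $p_k\ge0$ be bounded in $L^1(\mathcal O)$, and let $M_k\ge m_k\otimes m_k/\rho_k$ be measures of bounded mass. Assume that
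\[\partial_t\rho_k+\dv m_k=0,\qquad\partial_tm_k+\dv(M_k+p_k\Id)=\nu_k,\]
where $|\nu_k|(\mathcal O)\to0$, and that $p_k(1-\min(\rho_k,1)^{1/d})\to0$ in $L^1(\mathcal O)$. Assume also that, in the sense of distributions,
\begin{equation}\label{e:tangent}
(\rho_k,m_k,M_k,p_k)\to(\varrho,0,B\lambda,\lambda),
\end{equation}
where $\lambda\neq0$ is a measure and $B\ge0$ is a constant matrix. Then $\varrho$ does not depend on $t$, and $\varrho\det(\Id+B)\ge1$ a.e.
\end{lem}

\begin{proof}
In the limit $\varrho_t=0$ and $(\Id+B)\nabla\lambda=0$. Hence $\lambda=\Lambda''(dt)\,dx$ for a convex function $\Lambda$ of $t$. The claim is local, so after mollifying at sufficiently small scales we may assume that the sequence is smooth. Note that $m_k$ is bounded in $L^{4/3}$. Put
\[\mathcal A_k=\begin{pmatrix}\rho_k&m_k^\top\\m_k&S_k\end{pmatrix},\qquad S_k=M_k+p_k\Id,\qquad g_k=\min(\rho_k,1)^{1/d}p_k.\]
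Then $\mathcal A_k\ge0$, $\det\mathcal A_k\ge\rho_kp_k^d\ge g_k^d$, and $g_k\wto\lambda$.

The convex function
\[\Theta(t,x)=\det(\Id+B)\Lambda(t)+\tfrac12\,x\cdot(\Id+B)^{-1}x\]
has Monge--Amp\`ere measure $\lambda$. Fix a ball $\mathcal B\Subset\mathcal O$. On a ball, the Dirichlet problem for the Monge--Amp\`ere equation with continuous boundary values and a finite measure has a unique convex Alexandrov solution. For fixed boundary values, these solutions converge locally uniformly when the measures converge weakly with bounded masses \cite[Lemma 1.6.1, Theorem 1.6.2]{Gut}. Thus there are convex $\Theta_k$ with Monge--Amp\`ere measure $g_k$ such that $\Theta_k\to\Theta$ locally uniformly in $\mathcal B$. By convexity, $\partial_t\Theta_k\to\partial_t\Theta$ a.e. and locally boundedly. Since $\Theta$ is quadratic in $x$, the spatial gradients $\nabla\Theta_k$ converge to $(\Id+B)^{-1}x$ locally uniformly.

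The pointwise Hessian of $\Theta_k$ in $(t,x)$ has determinant $g_k$ a.e., and it is dominated by the distributional Hessian $D^2\Theta_k$. The arithmetic-geometric mean inequality gives
\[\mathcal A_k:D^2\Theta_k\ge(d+1)(g_k\det\mathcal A_k)^{1/(d+1)}\ge(d+1)g_k.\]
Hence, for $0\le\chi\in C_c^\infty(\mathcal B)$,
\begin{align*}
(d+1)\int_{\mathcal B}\chi g_k\le{}&-\int_{\mathcal B}\partial_t\Theta_k\,(\rho_k\chi_t+m_k\cdot\nabla\chi)\\
&-\int_{\mathcal B}\nabla\Theta_k\cdot(m_k\chi_t+S_k\nabla\chi+\chi\nu_k).
\end{align*}
The first term on the right tends to $\det(\Id+B)\int_{\mathcal B}\chi\varrho\,d\lambda$, because $\partial_t\Theta_k$ converges strongly in $L^4_{loc}$. In the second term we may replace $\nabla\Theta_k$ by $(\Id+B)^{-1}x$ with an error $o(1)$. It then equals $\int_{\mathcal B}\chi S_k:(\Id+B)^{-1}$, which tends to $d\int_{\mathcal B}\chi\,d\lambda$. Therefore
\[\int_{\mathcal B}\chi\big(\varrho(x)\det(\Id+B)-1\big)\,\Lambda''(dt)\,dx\ge0.\]
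As $\mathcal B$ and $\chi$ are arbitrary and $\Lambda''\ne0$, the lemma follows.
\end{proof}

We resume the proof of Theorem \ref{t:main}.

\smallskip\noindent\emph{Step 1. Rescalings.}
Extend the $\e$-solutions and their limit to $t\in\R$ by freezing the density and setting the other unknowns to zero outside $[0,T]$. The continuity equation is preserved. The momentum equation holds on $\R\times\T^d$ with the right-hand side
\[\nu_\e=\rho_\e f\,\mathbf 1_\Omega+m_\e^0\,\delta_{t=0}-m_\e(T)\,\delta_{t=T}.\]
These measures are bounded, and we may assume that $|\nu_\e|\wto\nu$.

The change of variables $(t,x)\mapsto(t_0+\tau t,x_0+\delta x)$ preserves the equations if $\rho$ is left unchanged and $m$ is multiplied by $\tau/\delta$. The rescaled masses of $M$, $\pi$ and $\nu$ are those of $M$, $\pi$ and $\delta\nu$ multiplied by $\tau\delta^{-d-2}$. Galilean transformations preserve the equations too.

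Suppose that a sequence of such transforms of the \emph{limit} flow satisfies \eqref{e:tangent}, with $M$ and $\pi$ of bounded mass on $\overline{\mathcal O}$ and with $\nu(\overline{\mathcal O})\to0$. Apply the $k$-th transform to an $\e_k$-solution, with $\e_k$ small enough. By \eqref{e:bounds}, \eqref{e:sat} and the upper semicontinuity of mass on compact sets, the resulting sequence satisfies the hypotheses of Lemma \ref{l:blow}. So the conclusion of the lemma holds for the transforms of the limit flow.

\smallskip\noindent\emph{Step 2. The absolutely continuous part.}
Let $\pi^a,R^a$ and $\pi^s,R^s$ be the absolutely continuous and singular parts of $\pi$ and $R$. Almost every $z\in\Omega$ is a Lebesgue point of $\rho$, $m$, $m\otimes m/\rho$, $\pi^a$ and $R^a$, at which $\pi^s$ and $R^s$ have density zero and $\nu$ has finite density. Take such a point with $\pi^a(z)>0$. Pass to the frame moving with velocity $m(z)/\rho(z)$, taken to be zero if $\rho(z)=0$, and rescale about $z$ with $\tau=\delta\to0$. We obtain \eqref{e:tangent} with
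\[\varrho=\rho(z),\qquad\lambda=\pi^a(z)\,dx\,dt,\qquad B=R^a(z)/\pi^a(z),\]
and the rescaled mass of $\nu$ is $O(\delta)$. By Step 1,
\begin{equation}\label{e:ac}
\pi^a\le\rho^{1/d}\D(\pi^a\Id+R^a)\quad\text{a.e. in }\Omega.
\end{equation}

Let $\theta>0$. By the Radon--Nikodym and Lusin theorems, there is a compact Lebesgue null set $Z\subset\Omega$ such that $\pi^s(\Omega\setminus Z)<\theta$ and $R=B(z)\pi$ on $Z$, with $B(\cdot)$ continuous on $Z$. Let $Z^\delta$ be the closed $\delta$-neighborhood of $Z$. Outside $Z^\delta$, the monotonicity of $\D$ gives
\[\X_\delta\le\big(\pi^a_\delta-\rho_\delta^{1/d}\D(\pi^a_\delta\Id+R_\delta^a)\big)_++(\mathbf 1_{\Omega\setminus Z}\,\pi^s)_\delta .\]
The first term tends to zero in $L^1$ by \eqref{e:ac}, and the second has mass less than $\theta$. It is therefore enough to show that $\X_\delta(Z^\delta)\to0$. Suppose instead that $\X_\delta(Z^\delta)\ge c>0$ along a sequence $\delta\to0$.

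\smallskip\noindent\emph{Step 3. Choice of the time scale.}
Cover $Z^\delta$ by half-open boxes $J_0\times Q$ of side $\delta$, taken from a grid and each meeting $Z^\delta$. There are at most $C\delta^{-d-1}$ of them. The concentric enlargements $3J_0\times5Q$ have bounded overlap and lie in $Z^{C\delta}$. For each box, let $B_*$ be the value of $B(\cdot)$ at a point of $Z$ within distance $C\delta$, and define on $3J_0\times5Q$ the error measure
\[e=|R-B_*\pi|+(1+|m|^2/\rho)\,dx\,dt+\delta\nu.\]
Let $\omega_\delta>0$ be the sum of the masses of these measures. Then $\omega_\delta\to0$, because $Z$ is Lebesgue null, $B(\cdot)$ is uniformly continuous on $Z$, and every finite measure of $Z^{C\delta}\setminus Z$ tends to zero. For each box define a measure on $3J_0$ by
\[\beta(J)=(\pi+e/\omega_\delta)(J\times5Q).\]
The sum of $\beta(3J_0)$ over all boxes is bounded independently of $\delta$.

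Fix a box, and consider the dyadic intervals obtained by repeatedly bisecting $J_0$ and its two neighbors. Call such an interval $J$ \emph{heavy} if $\beta(J)\ge\delta^{d+2}/|J|$. There are finitely many heavy intervals, and each contains a minimal one. The minimal ones are disjoint, and the lengths of their ancestors grow geometrically. Hence
\[\sum_{J\text{ heavy}}\frac{\delta^{d+2}}{|J|}\le2\sum_{J\text{ minimal heavy}}\frac{\delta^{d+2}}{|J|}\le2\beta(3J_0).\]

Partition $J_0$ into the maximal dyadic intervals $J$ for which neither $J$ nor either of its two neighbors is heavy. If $J\ne J_0$, then the parent of $J$ or one of the parent's neighbors is heavy. Each heavy interval arises in this way from at most six intervals $J$, of half its length. The sum of $\delta^{d+2}/|J|$ over the partition is therefore at most $\delta^{d+1}+24\beta(3J_0)$. Summed over all boxes, this is bounded independently of $\delta$. Consequently there is a cell $J\times Q$ for which
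\begin{equation}\label{e:cell}
\X_\delta(J\times Q)\ge c'\,\frac{\delta^{d+2}}{|J|},\qquad\beta(3J)\le3\,\frac{\delta^{d+2}}{|J|},
\end{equation}
with $c'>0$ independent of $\delta$.

\smallskip\noindent\emph{Step 4. The singular part.}
Rescale this cell to $Q_1=[0,1)\times[-\frac12,\frac12)^d$, so that $\tau=|J|$, and keep the same letters for the rescaled quantities. Mollification at scale $\delta$ becomes convolution with $\eta$. Let $\mathcal O=(-\frac12,\frac32)\times(-2,2)^d$. By \eqref{e:cell}, the mass of $\pi$ on $\overline{\mathcal O}$ is at most $3$. The masses of $|R-B_*\pi|$, $|m|^2/\rho$ and $\nu$ there are at most $3\omega_\delta$. In particular $m\to0$ in $L^2(\mathcal O)$.

Along a subsequence $B_*\to B$ and \eqref{e:tangent} holds. The first inequality in \eqref{e:cell} gives $\pi([0,1]\times[-\frac32,\frac32]^d)\ge c'$, so $\lambda\neq0$. By Step 1, $\varrho=\varrho(x)\ge1/\det(\Id+B)$.

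Since $\partial_t(\rho*\eta)=-\dv(m*\eta)$ tends to zero in $L^1_tL^\infty_x(Q_1)$, we have $\rho*\eta\to\varrho*\eta$ uniformly on $Q_1$. Also, $\D$ is nonnegative, homogeneous, and Lipschitz near $\Id+B$. Hence $\D(S)\ge s\D(\Id+B)-C|S-s(\Id+B)|$ for all $S\ge0$ and $s\ge0$. Thus the rescaled $\X_\delta$ is bounded on $Q_1$ by
\[\big(1-(\rho*\eta)^{1/d}\D(\Id+B)\big)_+\,\pi*\eta+C\,|R-B\pi|*\eta .\]
The mass of this measure on $Q_1$ tends to zero, whereas by \eqref{e:cell} it is at least $c'$. This contradiction proves \eqref{e:excl}.
\end{proof}

\subsection{Weak-strong uniqueness}

A \emph{regular solution} of \eqref{e:hard} is a reference flow $(r,U)$ together with a pressure $P\in C^1(\Omega)$, whose gradient is Lipschitz in $x$ uniformly in $t$, such that
\[U_t+U\cdot\nabla U+\nabla P=f,\qquad r\le1,\quad P\ge0,\quad(1-r)P=0.\]
We assume that $0<\int r<1$ and that, for some $r_0\in(0,1)$,
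\begin{equation}\label{e:noimp}
P_t+U\cdot\nabla P\le CP\ \text{ in }\Omega,\qquad\dv U\ge0\ \text{ on }\{r>r_0\}.
\end{equation}
Under \eqref{e:noimp} particles may leave the congested region but not enter it. The free phase may be compressed, and it is there that the term $\pi\dv U$ in the relative energy has the wrong sign.

\begin{thm}\label{t:ws}
Let $(r,U,P)$ be a regular solution satisfying \eqref{e:noimp}. Let $(\rho,m,R,\pi)$ be a dissipative solution with $\rho^0=r(0)$, $m^0=(rU)(0)$ and $E=\frac12\int(r|U|^2)(0)$. Then $\rho=r$, $m=rU$, $R=0$, and $\pi=P$ for $t<T$.
\end{thm}

\begin{proof}
Let $Y$ and $K$ be as in Section \ref{s:rel}, and put
\[G=K+2\int(r-\rho)P,\qquad q=\max(-\dv U,0).\]
Note that $(r-\rho)P=(1-\rho)P\ge0$.

\smallskip\noindent\emph{Step 1. Relative energy.}
Test \eqref{e:mom} with $U$, the continuity equation for $\rho$ with $\frac12|U|^2-P$, and that for $r$ with $P$. Adding the energy inequality and writing $w=u-U$, we find for a.e. $t$
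\begin{align*}
\tfrac12G(t)\le{}&-\int_0^t\!\!\int(\rho w\otimes w+R):\nabla U-\int_{[0,t]\times\T^d}\dv U\,d\pi\\
&+\int_0^t\!\!\int(r-\rho)(P_t+U\cdot\nabla P).
\end{align*}
For $0<t<T$ the derivatives of $P$ vanish where $P=0$. By \eqref{e:noimp}, the last integrand is thus at most $C(1-\rho)P$. The measure $R$ does not charge $\{t=0\}$ and $r(0)$ is continuous. So \eqref{e:excl} shows that the part of $\pi$ at $t=0$ is carried by $\{r=1\}$, where $q=0$. Hence
\begin{equation}\label{e:G}
G(t)\le C\int_0^tG+2\int_{(0,t)\times\T^d}q\,d\pi\quad\text{for a.e. }t.
\end{equation}

\smallskip\noindent\emph{Step 2. The optimal map avoids the congested region.}
Let $r_1=(1+r_0)/2$. We claim that there is $Y_0>0$ with the following property. If $\Phi$ is the optimal map from a positive density to $r(t)$ and $\frac12W^2<Y_0$, then $r(t,\Phi(x))\le r_1$ for a.e. $x$ with $q(t,x)>0$.

Choose $\sigma<1$ such that $|r(t,y)-r(t,y')|<r_1-r_0$ whenever $|y-y'|\le\sigma$. Suppose that $q(t,x)>0$ and $r(t,y_0)>r_1$, where $y_0=\Phi(x)$. Then $r(t,x)\le r_0$, so $|x-y_0|\ge\sigma$. Let $\mathcal B$ be the ball of radius $\sigma/16$ centered at $y_0+\frac\sigma4\frac{x-y_0}{|x-y_0|}$. If $y=\Phi(x')\in\mathcal B$, the monotonicity of $\Phi$ gives
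\[(x'-y)\cdot(y-y_0)\ge(x-y_0)\cdot(y-y_0)-|y-y_0|^2\ge\tfrac{3}{16}\sigma^2-\tfrac{25}{256}\sigma^2.\]
As $|y-y_0|\le5\sigma/16$, it follows that $|x'-y|\ge\sigma/4$. Since $r>r_0$ on $\mathcal B$, we get $\frac12W^2\ge r_0|\mathcal B|\sigma^2/32=:Y_0$. This proves the claim.

\smallskip\noindent\emph{Step 3. The virial bound.}
The function $Y$ is continuous and $Y(0)=0$. Let $[0,t_1)$ be the largest interval in $[0,T)$ on which $Y<Y_0$. We estimate the last two terms of \eqref{e:v2} on compact subsets of $(0,t_1)$, where $\tilde Y<Y_0$ for small $\delta$ and $\kappa$.

We have $F=f-\nabla P$, and $\widetilde{\rho f}-\tilde\rho f\to0$ in $L^1(\T^d)$ locally uniformly in $t$. By Taylor's formula, the force term is at most
\[o(1)+C\tilde Y+\int(P-P\circ\Phi)\tilde\rho=o(1)+C\tilde Y+\int(\tilde\rho-r)P\le o(1)+C\tilde Y.\]

Choose $c>0$ with $1+cq\le\min(2,r_1^{-1/d})$. By Step 2 and $r\le1$, we have $(r\circ\Phi)^{-1/d}\ge1+cq$. So the pressure term is at most $d\int\tilde\pi\,(1-(1+cq)\tilde\rho^{1/d})$, and we may let $\kappa\to0$ in this expression. The definition of $\X_\delta$ and $\rho\le1$ give $\rho_\delta^{1/d}\pi_\delta\ge\pi_\delta-\frac1d\tr R_\delta-\X_\delta$. Therefore
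\[d\,\pi_\delta\big(1-(1+cq)\rho_\delta^{1/d}\big)\le-dc\,q\,\pi_\delta+2\tr R_\delta+2d\,\X_\delta .\]
Letting $\delta\to0$ and using \eqref{e:excl}, we obtain
\begin{equation}\label{e:Y}
Y''+dc\int q\,\pi\le C(G+Y),\qquad|Y'|\le(2YG)^{1/2}+CY
\end{equation}
in the sense of distributions on $(0,t_1)$.

\smallskip\noindent\emph{Step 4. Conclusion.}
Since $G$ is bounded, the second inequality in \eqref{e:Y} shows that $Y'(0+)=0$. Integrating the first one, we get for a.e. $t<t_1$
\[2\int_{(0,t)\times\T^d}q\,d\pi\le C|Y'(t)|+C\int_0^t(G+Y)\le\frac12G(t)+CY(t)+C\int_0^t(G+Y).\]
The second inequality also gives $Y(t)\le C\int_0^t(G+Y)$. With \eqref{e:G}, this yields $G+Y\le C\int_0^t(G+Y)$. Thus $G=Y=0$ on $[0,t_1)$, and so $t_1=T$. This proves that $\rho=r$, $m=rU$ and $R=0$.

Now \eqref{e:mom} gives $\pi=P+\mu(dt)\,dx$ for $t<T$. Here $\mu\ge0$, because $P(t)$ vanishes on the open set $\{r(t)<1\}$, which is nonempty. By Jensen's inequality $\X_\delta(\Omega)\ge(1-\bar\rho^{1/d})\,\mu([0,T))$. Hence $\mu=0$ by \eqref{e:excl}.
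\end{proof}

Together, Theorems \ref{t:main} and \ref{t:ws} show that every family of $\e$-solutions whose data tend to those of $(r,U,P)$, in the sense of \eqref{e:data}, converges to this solution. In particular $\int_\Omega\rho_\e|u_\e-U|^2\to0$ and $p_\e(\rho_\e)\wto P$ for $t<T$.

\subsection{Examples}

In all three examples $f=0$, and the $\e$-solutions are exact solutions of \eqref{e:soft} which conserve energy and have $R_\e=0$.

\smallskip\noindent\emph{1. Equality in \eqref{e:formal}.}
Let $p_\e(\rho)=\e^{-2}(1-1/\rho)_+$ for $\rho\le2$, continued so that \eqref{e:p2} holds. Consider flows depending only on $x_1$ and made of slabs of density $1$ and width $\ell$, separated by vacuum. In the mass coordinate, a compressed slab obeys the linear wave equation with speed $1/\e$.

Let two slabs meet with velocities $\pm V$, where $\e V<1/2$. In each of them a jump runs from the contact face to the free face, leaving the fluid at rest under the pressure $V/\e$. The reflected jump restores the density $1$ and reverses the velocity. After the time $2\e\ell$ the slabs separate, with their velocities exchanged. The integral of the pressure over $(t,x_1)$ is $\ell^2V$ for each slab.

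Fix $\bar\rho\in(0,1)$. Take an even number $n$ of equally spaced slabs with $\ell=\bar\rho/n$ and alternating velocities $\pm V$. Each slab flies for the time $(1-\bar\rho)/(nV)$ between collisions. As $n\to\infty$ and $\e\to0$ we obtain
\[\rho=\bar\rho,\qquad m=0,\qquad R=\bar\rho V^2e_1\otimes e_1,\qquad\pi=\frac{\bar\rho^2V^2}{1-\bar\rho}.\]
Thus $\pi^d=\rho\det(\pi\Id+R)$, while $(1-\rho)\pi>0$.

\smallskip\noindent\emph{2. Failure of exclusion for strongly convergent data.}
With the same pressure law, let $\rho^0$ be the indicator of $\{0<x_1<\bar\rho\}$ and let $u^0=x_1e_1$ there. Cut this block into $n$ slabs of width $\ell=\bar\rho/n$, and give them increasing constant velocities $v_i$ that approximate $u^0$ uniformly.

For rigid slabs that exchange velocities, deleting their widths turns the motion into that of $n$ free points which leave the origin of a circle of length $1-\bar\rho$ \cite{Percus}. For generic $v_i$ the finitely many collisions in $(0,T]$ are binary and occur at distinct times. By Example 1, if $\e$ is small enough in terms of $n$, there is an exact solution of \eqref{e:soft} with the same collisions, arbitrarily close to this motion.

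Take $T>2(1-\bar\rho)/\bar\rho$. A fixed fraction of the pairs of points has $|v_i-v_j|\ge\bar\rho/2$, and each such pair collides, contributing $\ell^2|v_i-v_j|$ to $\int_\Omega\pi_\e$. No collision happens before the time $t_*=(1-\bar\rho)/(2\bar\rho)$. So in the limit $\pi$ is nonzero and is carried by $\{t\ge t_*\}$. For $t\ge t_*$ the limit density of the free points on the circle is bounded by a constant $C$. Restoring the widths gives $\rho\le C/(1+C)<1$. The exclusion relation therefore fails, although the initial density is fixed and the initial velocities converge uniformly.

\smallskip\noindent\emph{3. Smooth solutions for the standard laws.}
Let $d=2$ and let $p_\e$ be either law in \eqref{e:laws}. In the unit cell take a disc of area $\theta$, and let $s$ be the distance from its center. Choose a radial profile $p(s)$ which rises from $p_\e(\e)$ to $1$ across an annulus of width $\e$ at the boundary of the disc, with $p'$ the square of a smooth function. Put $\rho=p_\e^{-1}(p)$, and let $u$ be azimuthal with $\rho|u|^2=sp'(s)$. This is a smooth stationary solution of \eqref{e:soft}.

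As $\e\to0$, the density tends to $0$ in the disc and to $1$ outside it, and $\int\rho|u|^2\to2\theta$. Repeating the cell periodically with period tending to zero, we obtain
\[\rho=\pi=1-\theta,\qquad m=0,\qquad R=\theta\,\Id.\]
Again $(1-\rho)\pi>0$. Here the data converge only weakly, and we do not know whether the same can happen for the laws \eqref{e:laws} with smooth solutions and strongly convergent data.

\end{document}
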